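# A tensor-power proof of the Carlen–Frank–Lieb concavity and convexity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Carlen, Frank and Lieb on the joint concavity and convexity of $\operatorname{Tr}(B^{q/2}K^*A^pKB^{q/2})^s$, in the optimal range later obtained by Zhang. A crude estimate gives concavity up to a factor polynomial in the number of distinct eigenvalues, and tensor powers remove this factor. Convexity follows by one Legendre transform. The proof uses only the spectral and singular value decompositions and inequalities between numbers.

## 1. The theorem and its earlier proofs

Let $\mathcal P_n$ be the set of positive definite $n\times n$ matrices. For $p,q\in\mathbb R$, $s>0$ and any $n\times n$ matrix $K$, put

$$\Psi(A,B)=\operatorname{Tr}\big[(B^{q/2}K^*A^pKB^{q/2})^s\big],\qquad A,B\in\mathcal P_n .$$

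**Theorem 1.**

- **(a)** If $0\le p,q\le 1$ and $(p+q)s\le1$, then $\Psi$ is jointly concave.
- **(b)** If $1\le p\le2$, $-1\le q\le0$ and $(p+q)s\ge1$, then $\Psi$ is jointly convex.
- **(c)** If $p,q\ne0$, $n\ge2$, $K=I$ and $\Psi$ is jointly concave, then $p,q,s$ satisfy the conditions in (a).

This contains the three trace theorems of Carlen, Frank and Lieb [CFL], who assume throughout that $p,q\neq0$ and $s>0$. Parts (a) and (c) give their Theorem 4.4. Their Theorems 4.1 and 4.2 are the cases $s\ge\min\{\frac1{p-1},\frac1{1+q}\}$ and $p=2$ of part (b).

### Previous results

For $s=1$, part (a) is Lieb's concavity theorem [L] and part (b) is Ando's convexity theorem [A]. Epstein [E] proved (a) for $q=0$ and $s=1/p$ by complex analysis. Hiai [H1] extended Epstein's method to prove (a) for $s\ge1/2$. He also proved (c) and showed that the range in (b) is optimal. The proofs in [CFL] rest on Hiai's theorems and on Lieb's three-variable convexity theorem. Huang [Hu] gave another proof of (a) for $s\geq1$, by complex interpolation.

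Zhang [Z1] first proved (b) in full. His is the simplest proof of (a) and (b) that I know of. It has three layers:

1. Operator concavity and convexity of the power functions give the theorems of Lieb and Ando (see [NEE] for a short derivation).
2. Variational formulas then give the concavity and convexity of the one-variable functions $\operatorname{Tr}(K^*A^pK)^s$.
3. Variational formulas based on Hölder's inequality for Schatten quasi-norms then give the two-variable theorem.

### What is new

The statements in this paper are known. The contribution is a proof that needs none of these three layers.

- **Part (a) is proved directly**, by one argument for all $p,q,s$ (Section 2). It uses no operator convexity or monotonicity, integral representation, complex analysis, majorization or matrix Hölder inequality. Lieb's theorem, Epstein's theorem and the operator concavity of $A^p$ all come out as special cases.
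- **Part (b) is the Legendre transform of (a)** in the variable $K$ (Section 3). The matrix Young inequality needed for this is proved there in a few lines.

Sections 2–4 prove Theorem 1 without citing any result. Section 5 adds short proofs of the operator convexity theorem of [CFL] and of the one remaining case of Zhang's theorem.

The tensor power trick is classical. That a tensor power has only polynomially many distinct eigenvalues was exploited by Hiai and Petz [HP]. Sutter, Berta and Tomamichel [SBT] used this fact to prove inequalities of Golden–Thompson and Araki–Lieb–Thirring type. To my knowledge it has not been used to prove (a). Section 3 is a simplified form of the variational method of [CL, CFL, Z1, Z2].

## 2. Concavity: proof of (a)

List the singular values of a matrix $M$ as $\sigma_0(M)\ge\sigma_1(M)\ge\cdots$, starting from index $0$ and padding with zeros. Put

$$T_s(M)=\operatorname{Tr}(M^*M)^s=\sum_{k\ge0}\sigma_k(M)^{2s},\qquad\text{so that}\qquad \Psi(A,B)=T_s(A^{p/2}KB^{q/2}).$$

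We need two crude bounds:

$$T_s(M_1+\dots+M_m)\le m^{2s+1}\sum_{i=1}^m T_s(M_i),\tag{1}$$

$$T_s(XY^*)\le 2\sum_{k\geq 0}\sigma_k(X)^{2s}\sigma_k(Y)^{2s}.\tag{2}$$

To see them, recall that $\sigma_k(M)$ is the operator-norm distance from $M$ to the matrices of rank at most $k$. Adding best approximations gives $\sigma_{mk}(\sum_iM_i)\le m\max_i\sigma_k(M_i)$. The identity

$$XY^*-(X-R)(Y-S)^*=RY^*+(X-R)S^*$$

similarly gives $\sigma_{2k}(XY^*)\le\sigma_k(X)\sigma_k(Y)$. Since singular values decrease, $T_s(M)\le j\sum_k\sigma_{jk}(M)^{2s}$ for every integer $j\geq1$. Taking $j=m$ and $j=2$ proves (1) and (2).

Now assume that $0\le p,q\le1$ and $(p+q)s\le1$. We use the convention $0^0=1$.

### Step 1. An affine upper bound

*If $A,B\in\mathcal P_n$ and $C,D$ are $n\times d$ matrices of operator norm at most $1$, then*

$$T_s(A^{p/2}CD^*B^{q/2})\le 2\big(d+\operatorname{Tr}C^*AC+\operatorname{Tr}D^*BD\big).\tag{3}$$

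Let $e_0,\dots,e_{d-1}$ be an orthonormal eigenbasis of $C^*A^pC$, ordered by decreasing eigenvalue. Put $u_k=Ce_k$ and $x_k=\langle u_k,Au_k\rangle$. Then $\|u_k\|\le1$ and $\sum_kx_k=\operatorname{Tr}C^*AC$. The scalar Hölder inequality, applied in an eigenbasis of $A$, gives

$$\sigma_k(A^{p/2}C)^2=\langle u_k,A^pu_k\rangle\le x_k^{\,p}\,\|u_k\|^{2(1-p)}\le x_k^{\,p}.$$

In the same way $\sigma_k(B^{q/2}D)^2\le y_k^{\,q}$, where $y_k\ge0$ and $\sum_ky_k=\operatorname{Tr}D^*BD$. By (2), the left side of (3) is at most $2\sum_{k<d}x_k^{ps}y_k^{qs}$. Since $ps+qs\le1$,

$$x_k^{ps}y_k^{qs}\le\max(1,x_k,y_k)\le1+x_k+y_k .$$

Summing over $k$ proves (3).

### Step 2. Concavity up to a factor

Let $(A,B)$ be a random element of $\mathcal P_n\times\mathcal P_n$ taking finitely many values, with mean $(\bar A,\bar B)$. Concavity is the assertion that $\mathbb E\,\Psi(A,B)\le\Psi(\bar A,\bar B)$.

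Write the spectral and singular value decompositions, with equal values grouped together:

$$\bar A=\sum_\alpha\alpha P_\alpha,\qquad \bar B=\sum_\beta\beta Q_\beta,\qquad \bar A^{p/2}K\bar B^{q/2}=\sum_\xi\xi\,U_\xi V_\xi^*.$$

Here $P_\alpha,Q_\beta$ are orthogonal projections, and $U_\xi,V_\xi$ are $n\times d_\xi$ matrices with orthonormal columns. Thus $\Psi(\bar A,\bar B)=\sum_\xi\xi^{2s}d_\xi$. Let $m$ be the number of triples $(\alpha,\beta,\xi)$.

Solving the third decomposition for $K$ and inserting the first two, we get

$$A^{p/2}KB^{q/2}=\sum_{\alpha,\beta,\xi}M_{\alpha\beta\xi},\qquad M_{\alpha\beta\xi}=\xi\,(A/\alpha)^{p/2}\,(P_\alpha U_\xi)(Q_\beta V_\xi)^*\,(B/\beta)^{q/2}.$$

Apply (3) to $A/\alpha$ and $B/\beta$, with the nonrandom matrices $C=P_\alpha U_\xi$ and $D=Q_\beta V_\xi$. Because $\bar AC=\alpha C$,

$$\mathbb E\operatorname{Tr}C^*(A/\alpha)C=\operatorname{Tr}C^*C\le d_\xi ,$$

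and likewise $\mathbb E\operatorname{Tr}D^*(B/\beta)D\le d_\xi$. Hence each of the $m$ terms satisfies

$$\mathbb E\,T_s(M_{\alpha\beta\xi})\le6\,\xi^{2s}d_\xi\le6\,\Psi(\bar A,\bar B).$$

By (1),

$$\mathbb E\,\Psi(A,B)\le6\,m^{2s+2}\,\Psi(\bar A,\bar B).\tag{4}$$

This holds for every $K$ and in every dimension.

### Step 3. Removing the factor

Take independent copies $(A_1,B_1),\dots,(A_N,B_N)$ of $(A,B)$. Apply (4) with $K^{\otimes N}$ in place of $K$ to the random pair

$$(A_1\otimes\dots\otimes A_N,\ B_1\otimes\dots\otimes B_N),$$

whose mean is $(\bar A^{\otimes N},\bar B^{\otimes N})$.

A singular value of the $N$th tensor power of an $n\times n$ matrix has the form $\sigma_0^{j_0}\cdots\sigma_{n-1}^{j_{n-1}}$ with integers $0\le j_i\le N$. So there are at most $(N+1)^n$ distinct ones. This applies to all three decompositions in Step 2, so now $m\le(N+1)^{3n}$. Since $T_s(X\otimes Y)=T_s(X)T_s(Y)$, inequality (4) and independence give

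$$\big(\mathbb E\,\Psi(A,B)\big)^N\le6\,(N+1)^{3n(2s+2)}\,\Psi(\bar A,\bar B)^N.$$

Take $N$th roots and let $N\to\infty$. This proves (a). ∎

## 3. Convexity: proof of (b)

Let $s>1/2$ and define $t$ by $\frac1{2s}+\frac1{2t}=1$. Young's inequality for $n\times n$ matrices says that

$$\frac1{2s}T_s(M)=\max_Y\Big\{\operatorname{Re}\operatorname{Tr}Y^*M-\frac1{2t}T_t(Y)\Big\}.\tag{5}$$

To prove it, take full singular value decompositions $M=\sum_i\mu_iu_iv_i^*$ and $Y=\sum_j\eta_jf_jg_j^*$. The numbers $w_{ij}=\frac12(|f_j^*u_i|^2+|v_i^*g_j|^2)$ have all row and column sums equal to $1$. Therefore

$$|\operatorname{Tr}Y^*M|\le\sum_{i,j}w_{ij}\mu_i\eta_j\le\sum_{i,j}w_{ij}\Big(\frac{\mu_i^{2s}}{2s}+\frac{\eta_j^{2t}}{2t}\Big)=\frac{T_s(M)}{2s}+\frac{T_t(Y)}{2t}.$$

The maximum in (5) is attained at $Y=\sum_i\mu_i^{2s-1}u_iv_i^*$.

Now put $M=A^{-a/2}ZB^{-b/2}$ in (5), and change variables by $Y=A^{a/2}LB^{b/2}$. The powers cancel in the trace:

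$$\frac1{2s}T_s(A^{-a/2}ZB^{-b/2})=\max_L\Big\{\operatorname{Re}\operatorname{Tr}L^*Z-\frac1{2t}T_t(A^{a/2}LB^{b/2})\Big\}.\tag{6}$$

Suppose that

$$0\le a,b\le1\qquad\text{and}\qquad a+b\le\frac1t=2-\frac1s.\tag{7}$$

By (a), for each $L$ the expression in braces in (6) is jointly convex in $(A,B,Z)$. Hence so is the left side of (6).

Finally, take $a=2-p$, $b=-q$ and $Z=AK$, which is linear in $A$. The left side of (6) becomes $\Psi(A,B)/(2s)$, and (7) becomes the hypothesis of (b). This proves (b) for $s>1/2$. The only other case allowed in (b) is $(p,q,s)=(2,0,\frac12)$, which follows by letting $s\downarrow\frac12$. ∎

The three-variable convexity obtained along the way is due to Lieb [L] for $s=1$ and to Zhang [Z2] in general. Zhang derived it from Epstein's theorem and a three-factor Hölder inequality.

## 4. Necessity: proof of (c)

Taking $A=xI$ and $B=yI$ shows that $x^{ps}y^{qs}$ is concave on $(0,\infty)^2$. Restricting to $y=1$, to $x=1$ and to $x=y$ gives $p>0$, $q>0$ and $(p+q)s\le1$. In particular, $\Psi$ extends continuously to positive semidefinite matrices and remains concave there.

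Let $e,f$ be orthonormal vectors. Let $B$ be the projection onto $e$, and let $A_\pm$ be the projections onto $(e\pm f)/\sqrt2$. Then

$$\Psi(A_\pm,B)=2^{-s},\qquad \Psi\big(\tfrac12(A_++A_-),B\big)=2^{-ps}.$$

Concavity forces $p\le1$. Since $T_s(M)=T_s(M^*)$, the same argument gives $q\le1$. This completes the proof of Theorem 1. ∎

## 5. Two supplements

### The operator theorem

**Theorem 2** ([CFL, Theorem 3.2]). *Let $p,q\ne0$ and $n\ge2$. The map $(A,B)\mapsto B^{q/2}A^pB^{q/2}$ on $\mathcal P_n\times\mathcal P_n$ is never jointly operator concave. It is jointly operator convex if and only if $q=2$ and $-1\le p<0$.*

*Proof.* Let $-1\le p<0$ and let $v$ be a unit vector. Then $\langle v,BA^pBv\rangle=T_1(A^{p/2}Bvv^*)$. This is jointly convex by (6), with $s=1$, $a=-p$, $b=0$ and $Z=Bvv^*$.

Conversely, suppose that the map is operator convex, or operator concave, and put $c=q/2$. Fix $A$ with $A^p=ww^*+\varepsilon I$ and let $\varepsilon\downarrow0$. It follows that

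$$g(B)=|\langle w,B^cv\rangle|^2$$

is convex, or respectively concave, for all vectors $v,w$. By restricting to matrices $B\oplus I_{n-2}$, we may assume that $n=2$.

For $v=(1,1)$, $w=(1,-1)$ and $B=\operatorname{diag}(x,1)$, we get $g=(x^c-1)^2$. This has a strict minimum at $x=1$, so it is never concave. If $c<0$, it is bounded and strictly increasing on $[1,\infty)$, so it is not convex either.

The remaining case is convexity with $c>0$. Here $g$ extends continuously to positive semidefinite matrices. Take $v=(1,1)$, $w=(2,-1)$ and

$$B_1=\frac23\begin{pmatrix}1&2\\2&4\end{pmatrix},\qquad B_2=\frac43\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$

Since $B_1w=B_2v=0$, we have $g(B_1)=g(B_2)=0$. At the midpoint $\operatorname{diag}(1,2)$ we have $g=(2-2^c)^2$. So convexity forces $c=1$, that is, $q=2$.

Finally, the scalar function $x^py^2$ must be convex. Its Hessian determinant at $(1,1)$ is $-2p(p+1)$, so $-1\le p<0$. ∎

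### Two negative exponents

Zhang's theorem has one further case, due to Hiai [H2]. It is not among the theorems of [CFL], but it too follows from (a) by the substitution of Section 3.

**Proposition 3.** *If $-1\le p,q\le0$ and $s>0$, then $\Psi$ is jointly convex.*

*Proof.* Here, and only here, we use the textbook inequalities of Weyl and Horn [HJ, §3.3]. For square matrices $M,Y$ and any $r>0$, they give

$$\sum_k|\lambda_k(Y^*M)|^r\le\sum_k\sigma_k(M)^r\sigma_k(Y)^r,$$

where the $\lambda_k$ are the eigenvalues. Choose $\frac1r=\frac1{2s}+1$. The scalar Young inequality $\frac1r(\mu\eta)^r\le\frac1{2s}\mu^{2s}+\eta$ then yields

$$\frac1{2s}T_s(M)=\max_Y\Big\{\frac1r\sum_k|\lambda_k(Y^*M)|^r-T_{1/2}(Y)\Big\}.$$

In the notation of Section 3, the maximum is attained at $Y=\sum_i\mu_i^{2s}u_iv_i^*$.

Put $M=A^{p/2}KB^{q/2}$ and $Y=A^{-p/2}LB^{-q/2}$. Then $Y^*M$ is similar to $L^*K$, so for fixed $L$ the first term does not depend on $(A,B)$. The function $T_{1/2}(Y)$ is jointly concave by (a). Hence $\Psi$ is a maximum of jointly convex functions. ∎
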